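\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\no}{\noindent}

\title{The exact first-order loss in the folk theorem with imperfect public monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a repeated game with finitely many players, actions and public signals, as the discount factor $\delta$ tends to one. Perfect public equilibria are known to approach the strictly individually rational payoffs at the rate $\sqrt{1-\delta}$. We compute the leading term. Under the usual rank conditions and for generic payoffs, the equilibrium set, magnified by $(1-\delta)^{-1/2}$ around a strictly individually rational vertex of the feasible set, converges to a convex set. The limit is given by a control problem for a martingale of welfare weights, and by the unique solution of a partial differential equation. With two players this is an explicit ordinary differential equation. The proof adapts the fictitious market method that Bentahar and Bouchard (2004) used for hedging under transaction costs.
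\end{abstract}

\no{\sl Key words:} Repeated games, folk theorem, rate of convergence, viscosity solutions.

\section{Introduction}

The folk theorem of Fudenberg, Levine and Maskin (1994) concerns repeated games whose public signals are informative enough. It states that the set $\Ec(\delta)$ of perfect public equilibrium payoffs fills the set of feasible and individually rational payoffs as the discount factor $\delta$ tends to one. For a given $\delta<1$, the set is described by the fixed point property of Abreu, Pearce and Stacchetti (1990), which can rarely be solved. One therefore asks how much patient players still lose. H\"orner and Takahashi (2016) found the order of magnitude. The distance to the limit is at most of order $(1-\delta)^{1/4}$ in general, and $(1-\delta)^{1/2}$ at strictly individually rational payoffs, and both exponents are tight. Sugaya and Wolitzky (2023) bounded the strength of incentives by the $\chi^2$-divergences of the signals. In later work (2024), they showed that private monitoring does not improve the exponent $1/2$.

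Differential equations for equilibrium sets first appeared in continuous time, with Brownian signals and a fixed discount rate. Sannikov (2007) obtained a curvature equation for two players. Staudigl (2015) and Faingold and Sannikov (2020) studied its extension to more players by viscosity methods, and Bernard and Frei (2016) proved the folk theorem in that model.

The known rates are estimates up to constants. They leave open whether the loss, divided by $\sqrt{1-\delta}$, has a limit, and what the limit is. To our knowledge, this was unknown even for the prisoner's dilemma. We answer both questions in the standard discrete-time model, with any number of players and with mixed strategies allowed. Let $v$ be a strictly individually rational vertex of the feasible set. We prove that $(\Ec(\delta)-v)/\sqrt{1-\delta}$ converges to a convex set, which we identify. In particular,
\[
\sup_{u\in\Ec(\delta)}\lambda\cdot u\;=\;\lambda\cdot v-\psi(\lambda)\sqrt{1-\delta}+o(\sqrt{1-\delta})
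\]
for the welfare weights $\lambda$ that select $v$, where $\psi$ is the value of a stochastic control problem.

The method comes from super-replication under transaction costs. There, a vector of holdings must end in a solvency cone. Bentahar and Bouchard (2004), building on Bouchard and Touzi (2000), value this vector by a controlled process that lives in a compact section of the polar cone. Its volatility is unbounded, and the value function is concave in the corresponding directions. They then truncate the volatility, apply a comparison theorem, and read the hedge from a subgradient. In a repeated game, the tangent cone of the feasible set at $v$ plays the part of the solvency cone, and welfare weights replace the fictitious prices. Continuation payoffs are read from the gradient of the value function at the moving weights. Two difficulties are new. The incentive constraints restrict the directions in which the weights can move, and they must hold exactly at each date. Moreover, the local construction has to be joined to equilibria that lie far from $v$.

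Several other ideas are borrowed. Constant weights give the bound of Fudenberg and Levine (1994), and the updating of weights by multipliers is due to Marcet and Marimon (2019). We smooth supersolutions in the manner of Krylov (2000), use the boundary condition of Soner (1986), and pass to the limit as in Barles and Souganidis (1991).

Section \ref{sec nota} fixes the notations and Section \ref{sec model} describes the game. The results are stated in Section \ref{sec main}. Section \ref{sec fict} studies the control problem, and Section \ref{sec smooth} provides smooth supersolutions and a comparison theorem. The equilibria are constructed in Section \ref{sec proof}, which completes the proofs.

\section{Notations}\label{sec nota}

Vectors are columns, $x\cdot y$ is the scalar product, $|x|$ is the Euclidean norm and $\top$ denotes transposition. We write $B(x,r)$ for the closed ball. Symmetric matrices are ordered as quadratic forms. A function $f$ is {\it homogeneous} if $f(t\lambda)=tf(\lambda)$ for all $t>0$. Its gradient and Hessian are $Df$ and $D^2f$.

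We use two facts from Rockafellar (1970, Theorems 10.3 and 10.9). A nonnegative concave function on the interior of a polyhedral set extends continuously to the whole set. A pointwise bounded sequence of concave functions on an open convex set has a locally uniformly convergent subsequence.

\section{The model}\label{sec model}

\subsection{The repeated game}

There are $n\ge2$ players. Player $i$ has a finite action set $A^i$, and $g:A=\prod_iA^i\to\R^n$ gives the expected stage payoffs. After a profile $a$ is played, all players observe a signal $y$ from a finite set $Y$, drawn with probability $\pi(y|a)$. We assume throughout that $\pi(y|a)>0$ for all $y$ and $a$. Both $g$ and $\pi$ are extended to mixed profiles $\alpha$, and $\E_\alpha$ is the expectation under $\pi(\cdot|\alpha)$.

The game is repeated at dates $t=0,1,\dots$, and the players maximize the expectation of their components of $(1-\delta)\sum_t\delta^tg(a_t)$. A {\it perfect public equilibrium} is a profile of behavior strategies that depend only on the public history and form a Nash equilibrium after each such history. The set of its payoffs is denoted by $\Ec(\delta)$. Public randomization may be allowed or not: unless stated otherwise, our results hold in both cases. The set $\Ec(\delta)$ is nonempty and contained in the convex hull $V$ of $g(A)$.

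A mixed profile $\alpha$ and a map $w:Y\to\R^n$ {\it generate} $u\in\R^n$ if
\begin{align}
u&=(1-\delta)g(\alpha)+\delta\,\E_\alpha[w],\label{eq gen}\\
u^i&\ge(1-\delta)g^i(b,\alpha^{-i})+\delta\,\E_{(b,\alpha^{-i})}[w^i]\quad\text{for all $i$ and }b\in A^i.\label{eq ic}
\end{align}
We rely on the following properties, see Abreu, Pearce and Stacchetti (1990) and Fudenberg, Levine and Maskin (1994).

\smallskip
\no(P1) Each point of $\Ec(\delta)$ is an average of points generated by pairs $(\alpha,w)$ with $w(Y)\subset\Ec(\delta)$.

\no(P2) If $X$ is bounded and each of its points is generated by a pair with $w(Y)\subset X\cup\Ec(\delta)$, then $X\subset\Ec(\delta)$.

\subsection{The efficiency loss}

From now on, $V$ has nonempty interior and $v=g(a)$ is a fixed vertex of $V$. Let $T$ be the cone generated by $V-v$, and let
\[
C:=\{\lambda\in\R^n:\ \lambda\cdot z\le0\ \text{ for all }z\in T\}
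\]
be the cone of welfare weights for which $v$ is optimal. Both cones are polyhedral and pointed, with nonempty interior. We choose $\nu\in\R^n$ such that $\nu\cdot\lambda>0$ on $C\setminus\{0\}$, and we set
\[
\A:=\{\lambda:\ \nu\cdot\lambda=1\},\qquad\Lambda:=C\cap\A .
\]
The section $\Lambda$ is compact. Our object is the normalized loss
\[
\psi_\delta(\lambda):=\frac1\eps\Big(\lambda\cdot v-\sup_{u\in\Ec(\delta)}\lambda\cdot u\Big),\qquad\eps:=\sqrt{1-\delta}.
\]
It is concave and homogeneous on $\R^n$, and nonnegative on $C$. The letter $\eps$ always has this meaning.

\section{The explicit characterization}\label{sec main}

Let $J$ be the set of deviations $j=(i,b)$, with $b\in A^i\setminus\{a^i\}$. Whenever $j$ and $i$ appear together, $i$ is the author of the deviation $j$. The {\it gain} and the {\it score} of $j$ are
\[
G^j:=g^i(b,a^{-i})-g^i(a),\qquad\ell^j(y):=\frac{\pi(y|b,a^{-i})}{\pi(y|a)}-1 .
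\]
Note that $\E_a[\ell^j]=0$. A map $\xi:Y\to\R^n$ {\it enforces} $a$ if
\[
G^j+\E_a[\xi^i\ell^j]\le0\quad\text{for all }j\in J,
\]
and it does so {\it strictly} if all these inequalities are strict.

Let $W$ be a Brownian motion in $\R^J$ with covariance matrix $(\E_a[\ell^j\ell^k])_{j,k\in J}$, which may be singular. A {\it control} is a bounded $\R_+^J$-valued process $\eta$, progressively measurable for the filtration of $W$. It is {\it admissible} for $\lambda\in C$ if the weights
\begin{equation}\label{eq weights}
\lambda^i_t:=\lambda^i-\sum_{b\ne a^i}\int_0^t\eta^{(i,b)}_s\,dW^{(i,b)}_s,\qquad i\le n,
\end{equation}
satisfy $\lambda_t\in C$ for all $t\ge0$. For $\lambda\in\Int C$, we define
\begin{equation}\label{eq psi}
\psi(\lambda):=\sup_{\eta\ \mathrm{admissible}}\ \E\Big[\int_0^\infty e^{-t}\,\eta_t\cdot G\,dt\Big].
\end{equation}
We shall see that $\psi$ is finite and extends continuously to $C$. We then set
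\[
K:=\{z\in\R^n:\ \lambda\cdot z\le-\psi(\lambda)\ \text{ for all }\lambda\in C\}.
\]

To write the associated equation, define, for $\eta\in\R^J_+$ and a symmetric matrix $X$,
\begin{gather*}
L^i_\eta(y):=\sum_{b\ne a^i}\eta^{(i,b)}\ell^{(i,b)}(y),\qquad\Gamma_\eta:=\E_a[L_\eta L_\eta^\top],\\
\Hc(X):=\sup_{\eta\in\R^J_+}\Big\{\eta\cdot G+\frac12\Tr[\Gamma_\eta X]\Big\}\in[0,\infty].
\end{gather*}
The equation is
\begin{equation}\label{eq pde}
f=\Hc(D^2f).
\end{equation}
We denote by $\Sc$ the set of continuous, concave, homogeneous functions $f:C\to\R_+$ that are viscosity supersolutions of \eqref{eq pde} in $\Int C$. This means that $f(\lambda)\ge\Hc(D^2\vp(\lambda))$ whenever $\vp$ is $C^2$ and $f-\vp$ has a local minimum at $\lambda\in\Int C$.

A homogeneous $C^2$ function $\vp$ is {\it strongly concave} at $\lambda\in\A$ if $D^2\vp(\lambda)$ is negative definite on $\nu^\perp$. A continuous homogeneous function $f$ on $C$ is a {\it constrained subsolution} if $f(\lambda)\le\Hc(D^2\vp(\lambda))$ whenever such a $\vp$ is strongly concave at $\lambda\in\Lambda$ and the restriction of $f-\vp$ to $\Lambda$ has a local maximum at $\lambda$. Boundary points of $\Lambda$ are included.

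\subsection{Main result}

We work under the following conditions.

\smallskip
\no{\bf (Hv)} The profile $a$ is the only pure profile with payoff $v$.

\no{\bf (HF)} There is $\rho_0>0$ such that each compact subset of $B(v,\rho_0)\cap\Int V$ lies in $\Ec(\delta)$ for all $\delta$ close to $1$.

\no{\bf (He)} For each $\lambda\in\Lambda$, some map $\xi:Y\to\lambda^\perp$ strictly enforces $a$.

\smallskip
\no The second one says that the folk theorem holds near $v$. Remark \ref{rem hyp} below derives all three from the usual rank conditions.

\begin{Theorem}\label{thm main}
Let {\rm(Hv)}, {\rm(HF)} and {\rm(He)} hold.

\no{\rm(i)} As $\delta\to1$, locally uniformly in $\lambda\in\Int C$,
\begin{equation}\label{eq exp}
\sup_{u\in\Ec(\delta)}\lambda\cdot u=\lambda\cdot v-\psi(\lambda)\sqrt{1-\delta}+o(\sqrt{1-\delta}).
\end{equation}

\no{\rm(ii)} Let $Z\subset\R^n$ be compact. For all $\delta$ close to $1$, the set $v+\sqrt{1-\delta}\,Z$ is contained in $\Ec(\delta)$ if $Z\subset\Int K$, and it is disjoint from $\Ec(\delta)$ if $Z\cap K=\emptyset$. In particular,
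\[
\lim_{\delta\to1}\frac{\dist(v,\Ec(\delta))}{\sqrt{1-\delta}}=\max\{\psi(\lambda):\ \lambda\in C,\ |\lambda|=1\}.
\]

\no{\rm(iii)} The function $\psi$ is the unique constrained subsolution in $\Sc$. It vanishes if $a$ is a Nash equilibrium of the stage game, and it is positive on $\Int C$ otherwise.
\end{Theorem}

Thus the monitoring enters the first-order loss only through the matrix $(\E_a[\ell^j\ell^k])$, and public randomization does not reduce this loss.

The weights on $\partial C$ select higher-dimensional faces of $V$. They are covered under one more condition.

\smallskip
\no{\bf (Hz)} For each edge of $V$ issuing from $v$, with direction $z$, there is $s:Y\to\R$ such that $sz$ strictly enforces $a$.

\begin{Corollary}\label{cor faces}
Let {\rm(Hv)}, {\rm(HF)}, {\rm(He)} and {\rm(Hz)} hold.

\no{\rm(i)} We have $\psi=0$ on $\partial C$, and \eqref{eq exp} holds uniformly on $\Lambda$.

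\no{\rm(ii)} Allow public randomization. If the four conditions hold at all vertices of a face of $V$ of positive dimension, then $\dist(u,\Ec(\delta))=o(\sqrt{1-\delta})$ for each $u$ in the relative interior of this face.
\end{Corollary}

When $n=2$, the section $\Lambda$ is a segment $\{\lambda_x=\lambda_0+x\tau:\ x_0\le x\le x_1\}$. Let $t_x$ be the vector such that $t_x\cdot\lambda_x=0$ and $t_x\cdot\tau=1$, and set
\[
\sigma^2(x):=\min\{\E_a[s^2]:\ s:Y\to\R,\ s\,t_x\text{ enforces }a\}.
\]

\begin{Corollary}\label{cor two}
Let $n=2$, let {\rm(Hv)}, {\rm(HF)} and {\rm(He)} hold, and assume that $a$ is not a Nash equilibrium of the stage game. Then {\rm(Hz)} holds, and $f(x):=\psi(\lambda_x)$ is the unique function, continuous on $[x_0,x_1]$, positive and $C^2$ on $(x_0,x_1)$, such that
\begin{equation}\label{eq ode}
-2ff''=\sigma^2,\qquad f(x_0)=f(x_1)=0 .
\end{equation}
\end{Corollary}

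The proofs occupy Sections \ref{sec fict} to \ref{sec proof}.

\begin{Remark}\label{rem hyp}
Assume that each $g^i$ is one-to-one and that every pure profile has {\it pairwise full rank}. The latter means that, at that profile, the scores of the deviations of any two players are linearly independent. Then (Hv), (HF) and (He) hold at each vertex $v$ that gives every player more than her minmax payoff.

Indeed, (Hv) is clear. Under this rank condition, the folk theorem of Fudenberg, Levine and Maskin (1994, Theorem 6.2) places every smooth convex compact subset of the interior of the feasible and individually rational set in $\Ec(\delta)$, for $\delta$ close to $1$. This gives (HF).

For (He), suppose first that $\lambda^i\lambda^k\neq0$ for some $i\ne k$. For each other player $m$, choose $\xi^m$ so that her inequalities are strict. Let $\xi^k$ be determined from $\xi^i$ by $\lambda\cdot\xi=0$. Pairwise full rank allows us to prescribe $\E_a[\xi^i\ell^j]$ for all deviations $j$ of $i$ and $k$, so their inequalities can be made strict too. If $\lambda^i$ is the only nonzero coordinate, then $\lambda^i>0$, because $v^i$ is not the minimum of $g^i$. Hence $v^i$ is its maximum, the gains of player $i$ are negative, and we take $\xi^i=0$.

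If moreover the whole family $(\ell^j)_{j\in J}$ is linearly independent, then (Hz) holds. Indeed, an edge direction $z=g(a')-v$ has no zero coordinate, and we can solve $z^i\E_a[s\ell^j]=-G^j-1$ for $j\in J$.
\end{Remark}

\begin{Remark}
1. Equation \eqref{eq pde} has a geometric meaning. Suppose that $\psi$ is $C^2$ and strongly concave near the ray of a unit vector $\lambda\in\Int C$. Let $\Pi$ be the second fundamental form of $\partial K$ at the point with normal $\lambda$. By Lemma \ref{lem trunc}(iii) below, $\psi(\lambda)$ is the minimum of $\frac12\E_a[\Pi(\xi,\xi)]$ over the maps $\xi:Y\to\lambda^\perp$ that enforce $a$. The sets $\sqrt{2t}\,K$ therefore move by a weighted curvature flow, of the kind studied by Soner and Touzi (2002). The rescaled statement (ii) says that, near $v$, the equilibrium set is the feasible set eroded by this flow during the time $(1-\delta)/2$.

\no2. We do not treat the payoffs at which some player receives exactly her minmax payoff, where the slower rate of H\"orner and Takahashi (2016) can occur. Nor do we treat the nongeneric vertices that several pure profiles share.
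\end{Remark}

\subsection{Example}

Take two players with two actions each. Each action produces its own binary signal, independently of the other, which is wrong with probability $p\in(0,1/2)$. The two scores are orthogonal and have the same second moment
\[
\chi^2=\frac{(1-2p)^2}{p(1-p)} .
\]
Assume that the conditions of Corollary \ref{cor two} hold and that $\Lambda=\{(1,x):x_0\le x\le x_1\}$ with $x_0>0$. Then $t_x=(-x,1)$. If $G^i$ is the gain of player $i$ and $c_i:=\max(G^i,0)/\chi$, then \eqref{eq ode} reads
\[
-2ff''=c_1^2x^{-2}+c_2^2 .
\]

\no1. In the prisoner's dilemma, the payoffs are $(1,1)$, $(1+\gamma,-l)$, $(-l,1+\gamma)$ and $(0,0)$, with $l>0$ and $0<\gamma<1+l$. Remark \ref{rem hyp} applies at $v=(1,1)$, with $x_1=1/x_0=(1+l)/\gamma$. The best equilibrium sum of payoffs is therefore
\[
2-\frac{\gamma\sqrt{p(1-p)}}{1-2p}\;\phi(1)\,\sqrt{1-\delta}+o(\sqrt{1-\delta}),
\]
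where $\phi$ is the positive solution of $-2\phi\phi''=1+x^{-2}$ that vanishes at $x_0$ and $x_1$.

\no2. If only player $2$ has a profitable deviation, the solution is in closed form. Let $\Phi$ be the standard normal distribution function and $I:=\Phi'\circ\Phi^{-1}$. Since $II''=-1$,
\[
\psi(1,x)=\frac{G^2}{\chi\sqrt2}\,(x_1-x_0)\,I\Big(\frac{x-x_0}{x_1-x_0}\Big).
\]
The same function $I$ appears in zero-sum games with incomplete information, see Mertens and Zamir (1977) and De Meyer (1996).

\section{Fictitious welfare weights}\label{sec fict}

Conditions (Hv), (HF) and (He) are in force in the rest of the paper. For maps defined on $Y$, we write $\|\xi\|:=\E_a[|\xi|^2]^{1/2}$.

For $\lambda\in\A$, let $P_\lambda z:=z-(\nu\cdot z)\lambda$. This is the projection onto $\nu^\perp$ along $\lambda$. If $\phi$ is $C^2$ near a point $\lambda\in\A$, then the homogeneous function $\phi^\sharp(\mu):=(\nu\cdot\mu)\,\phi(\mu/(\nu\cdot\mu))$ satisfies
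\begin{equation}\label{eq sharp}
D^2\phi^\sharp(\lambda)=P_\lambda^\top D^2\phi(\lambda)P_\lambda .
\end{equation}
Indeed, both sides vanish on $\lambda$ and define the same form on $\nu^\perp$. Observe also that $\Hc$ is nondecreasing and that $\Hc(X/t)=t\Hc(X)$ for $t>0$. Hence, for smooth homogeneous functions, it suffices to check \eqref{eq pde}, or the corresponding inequalities, on $\A$.

\subsection{Truncation of the controls}

The volatility in \eqref{eq weights} is not bounded a priori. The next lemma shows that bounded volatilities suffice against a strongly concave function.

\begin{Lemma}\label{lem trunc}
There are constants $c,M>0$ and a compact convex neighborhood $\Lambda_1$ of $\Lambda$ in $\A$ such that the following holds for all $\lambda\in\Lambda_1$.

\no{\rm(i)} There is $\xi_\lambda:Y\to\lambda^\perp$ with $\|\xi_\lambda\|\le M$ and $G^j+\E_a[\xi_\lambda^i\ell^j]\le-c$ for all $j\in J$.

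\no{\rm(ii)} Let $N$ be symmetric, with $N\ge\kappa P_\lambda^\top P_\lambda$ for some $\kappa>0$. Then $\Hc(-N)\le M^2/(2\kappa)$. The supremum defining $\Hc(-N)$ is attained at some $\eta^*$ with $|\eta^*|\le M^2/(2c\kappa)$.

\no{\rm(iii)} For such an $N$,
\[
\Hc(-N)=\min\Big\{\frac12\E_a[\zeta\cdot N\zeta]:\ \zeta:Y\to\R^n,\ N\zeta\text{ enforces }a\Big\},
\]
and the minimum is attained at $\zeta=-L_{\eta^*}$.
\end{Lemma}

\begin{proof}
(i) Let $\xi$ be given by (He) at $\lambda_0\in\Lambda$. For $\lambda\in\A$, the map $\xi-(\lambda\cdot\xi)\nu$ takes values in $\lambda^\perp$. It strictly enforces $a$, with a uniform margin, when $\lambda$ is close to $\lambda_0$. We conclude by compactness of $\Lambda$.

\no(ii) Multiply the inequalities of (i) by $\eta^j$ and add them. Since $\xi_\lambda\cdot L_\eta=\xi_\lambda\cdot P_\lambda L_\eta$, we get $\eta\cdot G\le M\|P_\lambda L_\eta\|-c|\eta|$. Therefore
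\[
\eta\cdot G-\frac12\E_a[L_\eta\cdot NL_\eta]\le\frac{M^2}{2\kappa}-c|\eta| .
\]
The left-hand side vanishes at $\eta=0$, and the claims follow.

\no(iii) If $N\zeta$ enforces $a$, then
\[
\eta\cdot G\le-\E_a[N\zeta\cdot L_\eta]\le\frac12\E_a[\zeta\cdot N\zeta]+\frac12\E_a[L_\eta\cdot NL_\eta].
\]
Hence $\Hc(-N)\le\frac12\E_a[\zeta\cdot N\zeta]$. The first order conditions at $\eta^*$ are $G^j\le\E_a[(NL_{\eta^*})^i\ell^j]$, with equality when $\eta^{*j}>0$. They show that $-NL_{\eta^*}$ enforces $a$ and that $\eta^*\cdot G=\E_a[L_{\eta^*}\cdot NL_{\eta^*}]$. This gives equality at $\zeta=-L_{\eta^*}$.
\end{proof}

By (ii), $\Hc(D^2\vp(\lambda))$ is locally a maximum over a fixed compact set of controls, near any point of $\Lambda$ where the homogeneous function $\vp$ is strongly concave. It is thus continuous there, both in $\lambda\in\A$ and under small homogeneous $C^2$ perturbations of $\vp$.

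We fix $q:=(R-\frac12|\cdot|^2)^\sharp$, with $R$ so large that $q\ge1$ on $\Lambda$. By \eqref{eq sharp}, $D^2q(\lambda)=-P_\lambda^\top P_\lambda$ on $\A$. By (ii) again, $Mq\ge\Hc(MD^2q)$ on $\Lambda$. Hence $Mq\in\Sc$, and $\Sc$ is nonempty.

\subsection{Viscosity properties of $\psi$}

Let $\varrho$ be a smooth probability density with compact support in $\Int C$. For $f\in\Sc$ and $h>0$, we set
\[
f_h(\lambda):=\int f(\lambda+hz)\varrho(z)\,dz .
\]
This function is smooth, concave and nonnegative on an open neighborhood of $C$. It converges to $f$ as $h\to0$, uniformly on compact subsets of $C$.

\begin{Lemma}\label{lem moll}
We have $f_h\ge\Hc(D^2f_h)$ on $C$.
\end{Lemma}

\begin{proof}
The distributional Hessian of the concave function $f$ is a nonpositive matrix-valued measure on $\Int C$. By Alexandrov's theorem, $f$ has a second order expansion at almost every point, and its matrix is the density of the absolutely continuous part of this measure. See Evans and Gariepy (1992, Sections 6.3 and 6.4). Fix $\eta$. At each such point, the supersolution property gives $f\ge\eta\cdot G+\frac12\Tr[\Gamma_\eta D^2f]$. The singular part is nonpositive and $\Gamma_\eta\ge0$, so the inequality holds in the sense of distributions. It is linear with constant coefficients, and thus passes to $f_h$.
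\end{proof}

\begin{Proposition}\label{prop min}
The function $\psi$ extends continuously to $C$, and it is the smallest element of $\Sc$.
\end{Proposition}

\begin{proof}
1. Let $f\in\Sc$, and let $\eta$ be admissible for $\lambda\in\Int C$. The quadratic variation of \eqref{eq weights} has density $\Gamma_{\eta_t}$. By It\^o's formula and Lemma \ref{lem moll},
\[
e^{-t}f_h(\lambda_t)+\int_0^te^{-s}\eta_s\cdot G\,ds
\]
is a local supermartingale. It is bounded from below, hence it is a supermartingale. Since $f_h\ge0$, letting $t\to\infty$ and then $h\to0$ gives $\psi(\lambda)\le f(\lambda)$. In particular, $\psi$ is finite.

\no2. The zero control shows that $\psi\ge0$. Admissible controls can be multiplied by a positive constant and added, together with their initial weights. Hence $\psi$ is homogeneous and concave, and it extends continuously to $C$.

\no3. Fix $\lambda\in\Int C$, $\eta\in\R_+^J$ and a ball $B(\lambda,r)\subset\Int C$. Use the constant control $\eta$ up to the time $\vartheta$, which is the minimum of $t>0$ and the first time the weights reach the boundary of the ball. Given $\theta>0$, cover the ball by finitely many open sets
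\[
U_k=\{\mu:\ \mu-\mu_k\in\Int C,\ \psi(\mu)<\psi(\mu_k)+\theta\},\qquad\mu_k\in\Int C .
\]
This is possible because any $\mu$ in the ball belongs to such a set with $\mu_k=(1-s)\mu$ and $s$ small. If $k$ is the first index with $\lambda_\vartheta\in U_k$, continue with a $\theta$-optimal control for $\mu_k$, driven by $W_{\vartheta+\cdot}-W_\vartheta$. The resulting control is admissible, since $\lambda_\vartheta-\mu_k\in C$. Letting $\theta\to0$, we obtain
\[
\psi(\lambda)\ge\E\Big[\int_0^\vartheta e^{-s}\eta\cdot G\,ds+e^{-\vartheta}\psi(\lambda_\vartheta)\Big].
\]
Suppose that $\psi-\vp$ has a minimum at $\lambda$ on the ball. We may assume that its value is $0$. Replace $\psi$ by $\vp$ on the right, apply It\^o's formula, divide by $t$ and let $t\to0$. This gives $\psi(\lambda)\ge\eta\cdot G+\frac12\Tr[\Gamma_\eta D^2\vp(\lambda)]$. Hence $\psi\in\Sc$.
\end{proof}

\section{Smooth supersolutions}\label{sec smooth}

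A homogeneous function $F$ is called {\it regular} if it is $C^\infty$ near $\Lambda$, strongly concave at each point of $\Lambda$, and satisfies $F>\Hc(D^2F)$ on $\Lambda$. These properties then hold on a neighborhood of $\Lambda$ in $\A$. This room beyond $\partial C$ is what will allow us to join our equilibria to those given by (HF).

\subsection{Approximation up to the boundary}

\begin{Proposition}\label{prop reg}
For all $f\in\Sc$ and $\theta>0$, there is a regular function $F$ such that $|F-f|\le\theta$ on $\Lambda$.
\end{Proposition}

\begin{proof}
The function $f_h$ is not homogeneous. We first show that it is almost flat along rays.

\no1. For $\lambda\in\Lambda$ and $t$ close to $1$, the homogeneity of $f$ and a change of variables give
\[
f_h(t\lambda)=\int f(\lambda+hz)\,t^{n+1}\varrho(tz)\,dz .
\]
Let $\tilde\varrho(z)$ be the second derivative of $t^{n+1}\varrho(tz)$ at $t=1$. It is bounded and supported in the support of $\varrho$. Its integral is zero, because $\int t^{n+1}\varrho(tz)\,dz=t$. Hence
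\[
\lambda\cdot D^2f_h(\lambda)\lambda=\int\big(f(\lambda+hz)-f(\lambda)\big)\tilde\varrho(z)\,dz .
\]
Since $f$ is uniformly continuous on compact subsets of $C$, this tends to $0$ uniformly on $\Lambda$. We can thus choose numbers $s_h>0$ with $s_h\to0$ such that $N:=-D^2f_h(\lambda)\ge0$ satisfies $\lambda\cdot N\lambda\le s_h^2$ for all $\lambda\in\Lambda$.

\no2. Fix $\kappa>0$ with $\kappa q\le\theta/2$ on $\Lambda$, and set $F:=f_h^\sharp+\kappa q$. For small $h$, we have $s_h<1/2$ and $|F-f|\le\theta$ on $\Lambda$. By \eqref{eq sharp},
\[
D^2F(\lambda)=-P_\lambda^\top(N+\kappa I_n)P_\lambda ,
\]
so $F$ is strongly concave. By Lemma \ref{lem trunc}(ii), $\Hc(D^2F(\lambda))$ is attained at some $\eta$ bounded independently of $h$ and $\lambda$. Write $L:=L_\eta$ and $s:=s_h$. Since $P_\lambda L=L-(\nu\cdot L)\lambda$, Young's inequality and Step 1 give
\[
P_\lambda L\cdot NP_\lambda L\ge(1-s)L\cdot NL-\frac1s(\nu\cdot L)^2\,\lambda\cdot N\lambda\ge(1-s)L\cdot NL-s(\nu\cdot L)^2 .
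\]
On the other hand, Lemma \ref{lem moll} with the control $(1-s)\eta$ shows that
\[
\eta\cdot G-\frac{1-s}2\,\E_a[L\cdot NL]\le\frac{f_h(\lambda)}{1-s}.
\]
Combining the two inequalities, we find
\[
\Hc(D^2F(\lambda))\le\frac{f_h(\lambda)}{1-s}+\frac s2\|\nu\cdot L\|^2\le f_h(\lambda)+M_\kappa s_h ,
\]
where $M_\kappa$ depends neither on $h$ nor on $\lambda$. For small $h$, the right-hand side is less than $f_h(\lambda)+\kappa\le F(\lambda)$.
\end{proof}

\subsection{The comparison theorem}

\begin{Proposition}\label{prop comp}
Every constrained subsolution is at most $\psi$, and $\psi$ is a constrained subsolution.
\end{Proposition}

\begin{proof}
1. Let $f$ be a constrained subsolution and let $F$ be regular. At a maximum point $\lambda$ of $f-F$ on $\Lambda$, we have $f(\lambda)\le\Hc(D^2F(\lambda))<F(\lambda)$. Hence $f<F$ on $\Lambda$. By Proposition \ref{prop reg}, $f\le\psi$.

\no2. Suppose that the subsolution inequality fails for $\psi$ at $\lambda_0\in\Lambda$, with the test function $\vp$. Adding a multiple of $\nu\cdot\lambda$ to $\vp$, we may assume that $\vp(\lambda_0)=\psi(\lambda_0)$. Set
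\[
\tilde\vp:=\vp+s\big(|\cdot-\lambda_0|^2-r^2/2\big)^\sharp .
\]
For small $s,r>0$, on $U:=\Lambda\cap B(\lambda_0,r)$, we have $\vp\ge\psi$, the function $\tilde\vp$ is strongly concave, and $\tilde\vp>\Hc(D^2\tilde\vp)\ge0$. Moreover, $\tilde\vp>\psi$ at the points of $U$ where $|\lambda-\lambda_0|^2>r^2/2$.

Let $f$ be the homogeneous function equal to $\min(\psi,\tilde\vp)$ on $U$ and to $\psi$ on $\Lambda\setminus U$. It is continuous and nonnegative. It is locally concave, hence concave. It is a supersolution, because a function that touches $f$ from below also touches $\psi$ or $\tilde\vp$ from below. Thus $f\in\Sc$ and $f(\lambda_0)<\psi(\lambda_0)$, which contradicts Proposition \ref{prop min}.
\end{proof}

\subsection{Boundary values}

\begin{Lemma}\label{lem bd}
Under {\rm(Hz)}, $\psi=0$ on $\partial C$.
\end{Lemma}

\begin{proof}
Each facet of $C$ is $C\cap z^\perp$, where $z\in T$ is the direction of an edge of $V$ at $v$. Fix such a $z$ and the map $s$ given by (Hz). Set $d(\lambda):=-z\cdot\lambda$, which is nonnegative on $C$. For some $c'>0$ and all $\eta\in\R_+^J$,
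\[
\eta\cdot G\le-\E_a[s\,z\cdot L_\eta]-c'|\eta| .
\]
Moreover, $z\cdot L_\eta=z\cdot P_\lambda L_\eta-d(\lambda)\,\nu\cdot L_\eta$. Hence there is $d_0>0$ such that
\begin{equation}\label{eq edge}
\eta\cdot G\le\|s\|\,\|z\cdot P_\lambda L_\eta\|\quad\text{for all $\lambda\in\Lambda$ with }d(\lambda)\le d_0 .
\end{equation}

Suppose that $\psi=m>0$ at some point of $\Lambda\cap z^\perp$, and set $\bar m:=\max_\Lambda\psi$. Fix $\kappa>0$ with $\kappa q\le m/4$ on $\Lambda$. For $k\ge4/m$, consider the strongly concave function
\[
\vp:=\big(k\sqrt{d+k^{-4}}\big)^\sharp+\kappa q .
\]
The maximum of $\psi-\vp$ on $\Lambda$ is at least $m/2$. At a maximum point $\lambda$, we therefore have $\psi(\lambda)\ge m/2$ and $k\sqrt{d(\lambda)+k^{-4}}\le\bar m$. For large $k$, this gives $d(\lambda)\le d_0$ and
\[
D^2\vp(\lambda)\le-\frac{k^4}{4\bar m^3}\,P_\lambda^\top zz^\top P_\lambda .
\]
By Proposition \ref{prop comp} and \eqref{eq edge}, $m/2\le\Hc(D^2\vp(\lambda))\le2\|s\|^2\bar m^3k^{-4}$. This is false for large $k$.
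\end{proof}

\section{Proof of Theorem \ref{thm main} and of its corollaries}\label{sec proof}

Subtracting a constant from each payoff function, we assume that $v=0$.

\subsection{Construction of equilibria}

\begin{Proposition}\label{prop constr}
Let $F$ be regular. Let $Z$ be a compact set such that $\lambda\cdot z<-F(\lambda)$ for all $z\in Z$ and $\lambda\in\Lambda$. Then $\eps Z\subset\Ec(\delta)$ for all $\delta$ close to $1$.
\end{Proposition}

\begin{proof}
Let $\Lambda'$ and $\Lambda''$ be the sets of points of $\A$ within distance $r$ and $2r$ of $\Lambda$. Let $C'$ and $C''$ be the cones that they generate. Define
\[
K':=\{z:\ \mu\cdot z\le-F(\mu)\ \ \forall\mu\in\Lambda'\},\qquad T':=\{z:\ \mu\cdot z\le0\ \ \forall\mu\in\Lambda'\}.
\]
We take $r>0$ so small that $\Lambda''\subset\Lambda_1$, that the properties defining regularity hold on $\Lambda''$, and that $Z\subset K'$. Since $F>0$ on $\Lambda'$, we have $K'\subset T'$. Since $\Lambda\subset\Int C'$, we have $T'\setminus\{0\}\subset\Int T$.

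Let $\mathcal D_\delta$ be the set of vectors $z=\delta\,\E_a[w]$, where $w:Y\to K'$ satisfies
\begin{equation}\label{eq ic2}
\eps G^j+\delta\,\E_a[w^i\ell^j]\le0\quad\text{for all }j\in J .
\end{equation}
By \eqref{eq gen} and \eqref{eq ic}, the pair $(a,\eps w)$ then generates $\eps z$.

\smallskip
\no1. We claim that, for all $\delta$ close to $1$,
\begin{equation}\label{eq supp}
\sup_{z\in\mathcal D_\delta}\lambda\cdot z\ge-F(\lambda)\quad\text{for all }\lambda\in\Lambda' .
\end{equation}
All the bounds in this step are uniform in $\lambda\in\Lambda'$.

The matrix $N:=-D^2F(\lambda)$ has range $\lambda^\perp$, and its nonzero eigenvalues are bounded away from zero. By Lemma \ref{lem trunc}(i), there is a bounded $\zeta^\circ$ with $N\zeta^\circ=\xi_\lambda$. By parts (ii) and (iii) of that lemma, there is a bounded $\zeta^*$ such that $N\zeta^*$ enforces $a$ and $\frac12\E_a[\zeta^*\cdot N\zeta^*]=\Hc(-N)$. Recall that $F-\Hc(D^2F)$ has a positive minimum on $\Lambda'$. Hence we can fix $s,\gamma>0$ such that $\zeta:=(1-s)\zeta^*+s\zeta^\circ$ satisfies
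\begin{equation}\label{eq slack}
G^j+\E_a[(N\zeta)^i\ell^j]\le-sc,\qquad\frac12\E_a[\zeta\cdot N\zeta]\le F(\lambda)-\gamma .
\end{equation}
We take as continuation payoffs
\[
w(y):=-DF\big(\lambda+\eps\zeta(y)\big).
\]
For small $\eps$, the point $\lambda':=\lambda+\eps\zeta(y)$ lies in $\Int C''$. The function $F$ is concave and homogeneous on $C''$, so $F(\mu)\le DF(\lambda')\cdot\mu$ for all $\mu\in C''$. Therefore $w(y)\in K'$.

Expanding $DF$ at $\lambda$ gives $w=-DF(\lambda)+\eps N\zeta+O(\eps^2)$. Since $\E_a[\ell^j]=0$, the left-hand side of \eqref{eq ic2} is at most $-sc\,\eps+O(\eps^2)$. So \eqref{eq ic2} holds for small $\eps$.

Expanding $F$ at $\lambda'$, and using $F(\lambda')=DF(\lambda')\cdot\lambda'$, gives
\[
\lambda\cdot w=-F(\lambda)-\frac{\eps^2}2\,\zeta\cdot N\zeta+O(\eps^3).
\]
Since $\delta=1-\eps^2$, it follows from \eqref{eq slack} that
\[
\lambda\cdot\delta\,\E_a[w]\ge-F(\lambda)+\gamma\eps^2+O(\eps^3).
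\]
This proves \eqref{eq supp}.

\smallskip
\no2. Next we show that $K'\subset\mathcal D_\delta$. Fix $\lambda^\circ\in\Int C$. There is $c_0>0$ such that $-\lambda^\circ\cdot z\ge c_0|z|$ on $T$. If $w$ takes values in $T$, then $c_0\,\pi(y|a)|w(y)|\le-\lambda^\circ\cdot\E_a[w]$ for each $y$. Hence there is $M_1\ge1$ such that, for $\delta\ge1/2$,
\begin{equation}\label{eq jump}
\max_y|w(y)|\le M_1\,\big|\delta\,\E_a[w]\big| .
\end{equation}
This bound shows that $\mathcal D_\delta$ is closed. It is clearly convex. Adding a constant vector of $T'$ to $w$ preserves both \eqref{eq ic2} and the inclusion $w(Y)\subset K'$, so $\mathcal D_\delta+T'\subset\mathcal D_\delta$.

If some $z\in K'$ were not in $\mathcal D_\delta$, there would be $\mu\ne0$ with $\sup_{z'\in\mathcal D_\delta}\mu\cdot z'<\mu\cdot z$. Then $\mu$ is nonpositive on $T'$, so $\mu\in C'$ by the bipolar theorem. We may normalize it so that $\mu\in\Lambda'$. But then $\mu\cdot z\le-F(\mu)$, which contradicts \eqref{eq supp}.

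\smallskip
\no3. It remains to close the construction away from $v$. Choose $\rho>0$ such that $2M_1\rho\le\rho_0$ and such that $V$ and $T$ coincide in $B(0,2M_1\rho)$. The set
\[
Q:=\{u\in T':\ \rho\le|u|\le M_1\rho\}
\]
is a compact subset of $B(0,\rho_0)\cap\Int V$ and does not depend on $\delta$. By (HF), $Q\subset\Ec(\delta)$ for $\delta$ close to $1$.

Set $X:=\eps K'\cap B(0,\rho)$. By Step 2, each point of $X$ is generated by $a$ and continuation payoffs in $\eps K'\subset T'$. By \eqref{eq jump}, their norms are at most $M_1\rho$, so they belong to $X\cup Q$. Property (P2) yields $X\subset\Ec(\delta)$. Finally, $\eps Z\subset X$ for small $\eps$.
\end{proof}

\begin{Corollary}\label{cor upper}
We have $\limsup_{\delta\to1}\max_\Lambda(\psi_\delta-\psi)\le0$.
\end{Corollary}

\begin{proof}
Let $F$ be regular, with $|F-\psi|\le\theta$ on $\Lambda$. For $\lambda,\mu\in\Lambda$, we have $F(\mu)\le DF(\lambda)\cdot\mu$, with equality if $\mu=\lambda$. Proposition \ref{prop constr} thus applies to $Z:=\{-DF(\lambda)-\theta\nu:\lambda\in\Lambda\}$. It gives $\psi_\delta\le F+\theta\le\psi+2\theta$ on $\Lambda$, for $\delta$ close to $1$.
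\end{proof}

\subsection{A lower bound for the loss}

\begin{Proposition}\label{prop lower}
Let $\delta_k\to1$ be such that $\psi_{\delta_k}$ converges locally uniformly on $\Int C$. Then the limit $f$ extends to an element of $\Sc$.
\end{Proposition}

\begin{proof}
The limit is concave, homogeneous and nonnegative, so it extends continuously to $C$. We have to prove the supersolution property.

\no1. For a mixed profile $\alpha$ and $j=(i,b)\in J$, set
\[
G^j_\alpha:=g^i(b,\alpha^{-i})-g^i(\alpha),\qquad\ell^j_\alpha:=\frac{\pi(\cdot|b,\alpha^{-i})}{\pi(\cdot|\alpha)}-1 .
\]
Fix $\eta\in\R_+^J$. Define $L_{\eta,\alpha}$ and $\Gamma_{\eta,\alpha}$ as in Section \ref{sec main}, with $\ell_\alpha$ and $\E_\alpha$ in place of $\ell$ and $\E_a$. These quantities are bounded and continuous in $\alpha$, since $\pi$ is positive. Moreover, $\E_\alpha[L_{\eta,\alpha}]=0$.

Let $(\alpha,w)$ generate $u$, with $w(Y)\subset\Ec(\delta)$. By \eqref{eq gen} and \eqref{eq ic},
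\[
\eps^2G^j_\alpha+\delta\,\E_\alpha[w^i\ell^j_\alpha]\le0 .
\]
Multiply these inequalities by $\eps\eta^j$ and combine them with \eqref{eq gen}. For all $\lambda$, we get
\[
\lambda\cdot u\le\eps^2\lambda\cdot g(\alpha)-\eps^3\eta\cdot G_\alpha+\delta\,\E_\alpha[(\lambda-\eps L_{\eta,\alpha})\cdot w].
\]
Now $\mu\cdot w(y)\le-\eps\psi_\delta(\mu)$ for every $\mu\in\R^n$. In view of (P1), it follows that
\begin{equation}\label{eq dual}
\psi_\delta(\lambda)\ge\min_\alpha\Big\{-\eps\lambda\cdot g(\alpha)+\eps^2\eta\cdot G_\alpha+\delta\,\E_\alpha\big[\psi_\delta(\lambda-\eps L_{\eta,\alpha})\big]\Big\}.
\end{equation}

\no2. Let $f-\vp$ have a local minimum at $\lambda_0\in\Int C$. Subtracting $|\lambda-\lambda_0|^4$ from $\vp$, we may assume that this minimum is strict on a ball $B(\lambda_0,r)\subset\Int C$. Let $\lambda_k$ minimize $\psi_{\delta_k}-\vp$ on this ball, so that $\lambda_k\to\lambda_0$. Let $\alpha_k$ attain the minimum in \eqref{eq dual} at $(\delta_k,\lambda_k)$, and write $L_k:=L_{\eta,\alpha_k}$ and $\eps_k:=\sqrt{1-\delta_k}$. For large $k$,
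\[
\psi_{\delta_k}(\lambda_k-\eps_kL_k)\ge\psi_{\delta_k}(\lambda_k)+\vp(\lambda_k-\eps_kL_k)-\vp(\lambda_k).
\]
Insert this in \eqref{eq dual}, expand $\vp$ and divide by $\eps_k^2$. We obtain
\[
\psi_{\delta_k}(\lambda_k)\ge-\frac{\lambda_k\cdot g(\alpha_k)}{\eps_k}+\eta\cdot G_{\alpha_k}+\frac12\Tr[\Gamma_{\eta,\alpha_k}D^2\vp(\lambda_0)]+o(1).
\]
The first term on the right is nonnegative and all the other terms are bounded. Hence $\lambda_k\cdot g(\alpha_k)\to0$. Since $\lambda_0\in\Int C$, condition (Hv) gives $\lambda_0\cdot g(a')<0$ for every pure profile $a'\neq a$. Therefore $\alpha_k\to a$. Dropping the first term and passing to the limit, we get $f(\lambda_0)\ge\eta\cdot G+\frac12\Tr[\Gamma_\eta D^2\vp(\lambda_0)]$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm main}]
(i) By Corollary \ref{cor upper}, the nonnegative concave functions $\psi_\delta$ are pointwise bounded on $C$ as $\delta\to1$. Every sequence $\delta_k\to1$ thus has a subsequence along which they converge locally uniformly on $\Int C$. The limit is at most $\psi$ by the same corollary. It is at least $\psi$ by Propositions \ref{prop lower} and \ref{prop min}. Hence $\psi_\delta\to\psi$, which is \eqref{eq exp}.

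\no(ii) If $Z\subset\Int K$, then $Z+2\theta\nu\subset K$ for some $\theta>0$. That is, $\lambda\cdot z\le-\psi(\lambda)-2\theta$ for all $z\in Z$ and $\lambda\in\Lambda$. We apply Proposition \ref{prop constr} to a regular $F$ with $|F-\psi|\le\theta$ on $\Lambda$.

Conversely, suppose that $z_k\in Z$ and $\eps_kz_k\in\Ec(\delta_k)$ along a sequence $\delta_k\to1$. Then $\lambda\cdot z_k\le-\psi_{\delta_k}(\lambda)$. By (i), any limit point $z\in Z$ satisfies $\lambda\cdot z\le-\psi(\lambda)$ on $\Int C$, and on $C$ by continuity. Thus $Z$ meets $K$.

The closed convex set $K$ contains a translate of $T$, so it is the closure of its interior. The two inclusions therefore give $\dist(0,\Ec(\delta))/\eps\to\dist(0,K)$. The function equal to $-\psi$ on $C$ and to $+\infty$ elsewhere is closed and sublinear, so it is the support function of $K$. This yields the formula for $\dist(0,K)$.

\no(iii) The characterization follows from Propositions \ref{prop min} and \ref{prop comp}. If $a$ is a Nash equilibrium, then $G\le0$ and $\psi=0$. Otherwise $G^j>0$ for some $j$. For $\lambda\in\Int C$, the control that puts weight one on $j$ until the weights reach $\partial C$, and vanishes afterwards, has a positive value.
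\end{proof}

\begin{proof}[Proof of Corollary \ref{cor faces}]
(i) Lemma \ref{lem bd} gives $\psi=0$ on $\partial C$. For $\theta>0$, the set $\Lambda\cap\{\psi\ge\theta\}$ is then a compact subset of $\Int C$, on which $\psi_\delta\to\psi$ uniformly. On the rest of $\Lambda$, we have $\psi_\delta\ge0\ge\psi-\theta$. Corollary \ref{cor upper} provides the opposite bound.

\no(ii) Let $z$ be the direction of an edge at $v$. If $K$ were at a positive distance from the line $\R z$, separation would give $\lambda\in C\cap z^\perp$ with $\psi(\lambda)>0$. This contradicts (i). Hence, for each $\theta>0$, some point of $\Int K$ lies within $\theta$ of $\R z$.

Apply this at each vertex $v_k$ of the face, with an edge of that face. By Theorem \ref{thm main}(ii), the set $\Ec(\delta)$ contains points $v_k^\delta+\eps r_k$, where $|r_k|\le\theta$, the point $v_k^\delta$ lies in the affine hull of the face, and $v_k^\delta\to v_k$. A point $u$ in the relative interior of the face is a convex combination of the $v_k^\delta$ when $\delta$ is close to $1$. With public randomization, $\Ec(\delta)$ is convex. Thus $\dist(u,\Ec(\delta))\le\theta\eps$.
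\end{proof}

\begin{proof}[Proof of Corollary \ref{cor two}]
Each edge direction spans $\lambda^\perp$ for an endpoint $\lambda$ of $\Lambda$, so (He) implies (Hz). Hence $f$ vanishes at the endpoints. It is positive between them by Theorem \ref{thm main}(iii).

If a homogeneous function $\vp$ satisfies $\vp(\lambda_x)=\phi(x)$, then $D^2\vp(\lambda_x)=\phi''(x)\,t_xt_x^\top$. By Lemma \ref{lem trunc}, we have $\sigma^2(x)=2\Hc(-t_xt_x^\top)$, and this is continuous in $x$. It is positive because some gain is positive. By scaling,
\[
\Hc(D^2\vp(\lambda_x))=
\begin{cases}
\sigma^2(x)/(-2\phi''(x))&\text{if }\phi''(x)<0,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Theorem \ref{thm main}(iii) therefore shows that $f$ is a viscosity solution of $-f''=k$ on $(x_0,x_1)$, where $k:=\sigma^2/(2f)$ is continuous. The sum of $f$ and a second antiderivative of $k$ is then both convex and concave, hence affine. So $f$ is $C^2$ and solves \eqref{eq ode}.

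Conversely, a positive solution of \eqref{eq ode} is concave, and its homogeneous extension solves \eqref{eq pde} classically in $\Int C$. This extension belongs to $\Sc$. It is a constrained subsolution, since it vanishes on $\partial C$ and $\Hc\ge0$. It thus coincides with $\psi$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

{\sc Abreu, D., Pearce, D. and Stacchetti, E.} (1990), ``Toward a theory of discounted repeated games with imperfect monitoring'', {\sl Econometrica}, 58, 1041--1063.

{\sc Barles, G. and Souganidis, P.E.} (1991), ``Convergence of approximation schemes for fully nonlinear second order equations'', {\sl Asymptotic Analysis}, 4, 271--283.

{\sc Bentahar, I. and Bouchard, B.} (2004), ``Explicit characterization of the super-replication strategy in financial markets with partial transaction costs'', arXiv preprint.

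{\sc Bernard, B. and Frei, C.} (2016), ``The folk theorem with imperfect public information in continuous time'', {\sl Theoretical Economics}, 11, 411--453.

{\sc Bouchard, B. and Touzi, N.} (2000), ``Explicit solution of the multivariate super-replication problem under transaction costs'', {\sl Annals of Applied Probability}, 10, 685--708.

{\sc De Meyer, B.} (1996), ``Repeated games and partial differential equations'', {\sl Mathematics of Operations Research}, 21, 209--236.

{\sc Evans, L.C. and Gariepy, R.F.} (1992), {\sl Measure Theory and Fine Properties of Functions}, CRC Press.

{\sc Faingold, E. and Sannikov, Y.} (2020), ``Moral hazard in stochastic differential games: beyond Markov equilibrium'', working paper.

{\sc Fudenberg, D. and Levine, D.K.} (1994), ``Efficiency and observability with long-run and short-run players'', {\sl Journal of Economic Theory}, 62, 103--135.

{\sc Fudenberg, D., Levine, D.K. and Maskin, E.} (1994), ``The folk theorem with imperfect public information'', {\sl Econometrica}, 62, 997--1039.

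{\sc H\"orner, J. and Takahashi, S.} (2016), ``How fast do equilibrium payoff sets converge in repeated games?'', {\sl Journal of Economic Theory}, 165, 332--359.

{\sc Krylov, N.V.} (2000), ``On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients'', {\sl Probability Theory and Related Fields}, 117, 1--16.

{\sc Marcet, A. and Marimon, R.} (2019), ``Recursive contracts'', {\sl Econometrica}, 87, 1589--1631.

{\sc Mertens, J.-F. and Zamir, S.} (1977), ``The maximal variation of a bounded martingale'', {\sl Israel Journal of Mathematics}, 27, 252--276.

{\sc Rockafellar, R.T.} (1970), {\sl Convex Analysis}, Princeton University Press.

{\sc Sannikov, Y.} (2007), ``Games with imperfectly observable actions in continuous time'', {\sl Econometrica}, 75, 1285--1329.

{\sc Soner, H.M.} (1986), ``Optimal control with state-space constraint I'', {\sl SIAM Journal on Control and Optimization}, 24, 552--561.

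{\sc Soner, H.M. and Touzi, N.} (2002), ``Dynamic programming for stochastic target problems and geometric flows'', {\sl Journal of the European Mathematical Society}, 4, 201--236.

{\sc Staudigl, M.} (2015), ``A new characterization of perfect public equilibrium payoffs in repeated games with imperfect public monitoring in continuous time'', working paper.

{\sc Sugaya, T. and Wolitzky, A.} (2023), ``Monitoring versus discounting in repeated games'', {\sl Econometrica}, 91, 1727--1761.

{\sc Sugaya, T. and Wolitzky, A.} (2024), ``Non-recursive dynamic incentives: a rate of convergence approach'', working paper.
\endgroup

\end{document}
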